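# Three-Neuron Chaotic Perception

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tensor-based chaotic perception proposes that an input sets the connections of a recurrent network, and that the linking matrix of the resulting attractor identifies the object. So far the proposal has been tested only by fitting prescribed series with a static map whose input layout depends on the class. We realize it in the recurrent network itself. The network has three tanh neurons, the smallest number that permits chaos. We prove that it supports infinitely many topologically inequivalent Lorenz attractors, with linking fingerprints that persist on open sets of weights. A single line in weight space meets any prescribed number of these sets, and on each of them the linking numbers have a closed form. Consequently, a rank-one third-order tensor and a class-independent lift send any finite family of disjoint compact classes to distinct fingerprints. Two linearly separable classes, such as those of the Sonar dataset, need no lift. The proofs are analytic.

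## I. Symbols as Topological Invariants

A symbol is useful because it stays the same while the sensations that evoke it vary. Majd [1] suggested that a neural system could obtain such symbols from topology. A third-order tensor converts an input $Y$ into a connection matrix,

$$J_{ij}(Y)=C_{ij}+\sum_k W_{ijk}\,\Phi_k(Y),\tag{1}$$

where $\Phi$ is a lift of the input. The network

$$\dot X_i=-X_i+\sum_{j=1}^{N}J_{ij}\tanh X_j\tag{2}$$

should then settle on a chaotic attractor whose unstable periodic orbits (UPOs) are linked in a way characteristic of the object. Equation (2) is the model of Ref. [2], with the gain absorbed into $J$.

Having no formula for the linking numbers in terms of the weights, Ref. [1] replaces Eq. (2) by a static quadratic map with 500 or 4096 units, fitted to Lorenz and Rössler series. Its lift uses the answer: mines and rocks occupy different input coordinates, and each texture class has its own tensor. It therefore remains to be shown that a recurrent network can produce the right topology from an unlabeled input. We show this with $N=3$.

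## II. Chaos, Recurrent Networks, and Perception

The connection between chaos and perception goes back to Skarda and Freeman [3] and to Tsuda [4]. The storage of several chaotic attractors has since been studied numerically in reservoir computers [5,6] and by mean-field theory in large associative networks [7].

The closest rigorous results are of two kinds. Vakulenko [8] proved that Hopfield networks can realize any structurally stable dynamics, with a network size that depends on the target. For three neurons there are computer-assisted verifications of horseshoes [9], but a horseshoe need not attract. We know of no earlier proof that three neurons have a robust strange attractor, or that a network (2) of fixed size has infinitely many robust linking fingerprints.

Our tools come from bifurcation theory and knot theory. Lorenz-type normal forms at symmetric triple-zero equilibria were derived in Ref. [10]. Ovsyannikov and Turaev [11] found the homoclinic butterfly used below and verified Shilnikov's criterion for it. We also use the renormalization of piecewise linear Lorenz maps [12], the templates of Birman and Williams [13], and the renormalization subtemplates of Franco and Silva [14]. Our contribution is to realize these structures in three neurons and to select among them with one linear parameter.

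## III. The Central Theorem and the implementation challenges

### A. Linking matrix

By a *Lorenz attractor* we mean a geometric Lorenz attractor in the sense of Refs. [15,16]. It is compact and asymptotically stable, has a dense orbit and dense UPOs, and has a hyperbolic return map. For such a set $\Lambda\subset\mathbb R^3$, define

$$\ell(\Lambda)=\min|\mathrm{lk}(\mathcal U,\mathcal U')|,$$

where the minimum is over pairs of distinct UPOs in $\Lambda$. If two attractors have different $\ell$, no homeomorphism of $\mathbb R^3$ carries the orbits of one onto those of the other. As in Ref. [1], only the off-diagonal entries of the linking matrix serve as the fingerprint.

We label UPOs by primitive cyclic words $a=a_0\cdots a_{|a|-1}$ containing both letters $L\prec R$, extended periodically. For distinct words put

$$c(a,b)=\#\{(i,j):\ a_i=L,\ b_j=R,\ a_{i+1}a_{i+2}\cdots\succ b_{j+1}b_{j+2}\cdots\},$$

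where $0\le i<|a|$, $0\le j<|b|$, and the order is lexicographic. This counts the crossings of $a$ over $b$ on the standard Lorenz template. It is therefore their linking number there, and it is symmetric [13].

If $a_L,a_R$ denote letter counts, then $c\le a_Lb_R$ and $c\le a_Rb_L$. Taking the geometric mean gives

$$c(a,b)\le |a||b|/4.\tag{3}$$

Let $v(a)=\sum_{k\ge0}\pm(2/3)^{k+1}$, with $+$ for $a_k=R$ and $-$ for $a_k=L$. Call $a$ *$\kappa$-admissible* if its cyclic shifts beginning with $L$ have $v<\kappa$ and those beginning with $R$ have $v>\kappa$. Let $E_P$ be the finite set of values of $v$ on all shifts of words of length at most $P$.

### B. The central theorem

Take coprime integers $1\le p<q$. For $0\le j<q$, let $U^{(j)}$ be the word of length $q$ whose $k$th letter is $R$ exactly when $(j+kp)\bmod q\ge q-p$. Put

$$\beta=(3/2)^{1/q},\qquad \zeta_j=\sum_{k\ge0:\ U^{(j)}_k=R}\beta^{-k-1},$$

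$$\theta_p=\frac{\beta-1}{2}\,(\zeta_{q-p-1}+\zeta_{q-p}),\qquad \Delta=\frac{3(\beta-1)^2}{4\beta^2}.$$

**Theorem 1.** *Fix $q\ge2$, $P\ge4$, and a compact set $\mathcal K\subset[-\frac15,\frac15]\setminus E_P$. There are $3\times3$ matrices $C,D$, a number $\varrho>0$, and an open ball $\mathcal O\subset\mathbb R^3$ with the following property. Let $1\le p<q$ be coprime to $q$, let $\kappa\in\mathcal K$, and suppose*

$$\|J-C-(\theta_p+\Delta\kappa)D\|<\varrho .$$

*Then the three-neuron network (2) has a Lorenz attractor $\Lambda$ whose basin contains $\mathcal O$. With $m=p(q-p)$:*

*(i) The UPOs of $\Lambda$ are labeled injectively by words. A word of length at most $P$ occurs if and only if it is $\kappa$-admissible.*

*(ii) For a suitable orientation of $\mathbb R^3$, any two distinct UPOs, of any lengths, satisfy*

$$\mathrm{lk}(a,b)=m\,|a||b|-c(a,b).\tag{4}$$

*(iii) $\ell(\Lambda)=8m-2$ if $|\kappa|<\frac2{19}$, and $\ell(\Lambda)=6m-1$ if $|\kappa|>\frac2{19}$.*

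Taking $p=1$ gives every $m\ge1$. Three neurons therefore have infinitely many inequivalent attractors, and each fingerprint occupies an open set of weights. Two neurons have no chaotic attractor, by the Poincaré–Bendixson theorem.

### C. The implementation challenges

With only nine weights, universal approximation is unavailable. We instead obtain a Lorenz-type system as an explicit scaling limit (Sec. IV A). To know its UPOs without extracting them numerically, we work near a homoclinic butterfly, where the return map becomes piecewise linear (Secs. IV B and IV C). A return map does not determine linking, so we also compute how the orbits are embedded in space (Sec. IV D). The rest is a calculation with words (Secs. IV E and IV F).

## IV. From Synaptic Weights to Linking Numbers

### A. Three neurons and the Lorenz model

For $B,\nu>0$, consider

$$\dot x=y,\qquad \dot y=(1+\lambda)x-\lambda y-Bxz-x^3,\qquad \dot z=-\nu z+x^2+hx.\tag{5}$$

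The origin has eigenvalues $1$, $-\nu$, and $-1-\lambda$. For $h=0$ this is a rescaling of the extended Lorenz model [11].

Use the network coordinates $V=SX=\big(\frac{X_1-X_2}2,\ X_3,\ \frac{X_1+X_2}2\big)$. For small $r>0$, set

$$\gamma=\frac2{3\nu},\qquad \varepsilon=\gamma r^2,\qquad \rho=\sqrt{1+\frac6{\gamma B}},$$

$$Q=\begin{pmatrix}1&0\\ \rho&2\rho/(\gamma^3B)\end{pmatrix},\qquad H=\begin{pmatrix}0&1\\ \varepsilon^2(1+\lambda)&-\varepsilon\lambda\end{pmatrix}.$$

Define $J$ in block form by

$$SJS^{-1}=\begin{pmatrix}Q(I+H)Q^{-1}\,\mathrm{diag}(\cosh^2r,\,1)&0\\ (-hr^3,\ \ 0)&r\coth r\end{pmatrix}.\tag{6}$$

For fixed $r,\nu,B$, this matrix is affine in $(\lambda,h)$.

**Lemma 1.** *Put $(V_1,V_2)^{\mathsf T}=r^2Q\,(x,\varepsilon y)^{\mathsf T}$ and $V_3=r-r^3z/\gamma$, and use $\varepsilon t$ as time. On bounded sets, the network with weights $J+r^5\Xi$ becomes Eq. (5) plus terms $O(r^2+\|\Xi\|)$. The rescaled field is analytic in the variables and parameters, including at $r=0$.*

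*Proof.* First let $\Xi=0$. We have $S\tanh X=(\phi_-,\tanh V_2,\phi_+)$, where

$$\phi_\pm=\tfrac12[\tanh(V_3+V_1)\pm\tanh(V_3-V_1)].$$

Since $V_1=r^2x$ and $V_2=r^2\rho x+O(r^4)$, Taylor expansion gives

$$\begin{aligned}
N_1&:=\phi_-\cosh^2r-V_1=r^6\big(2xz/\gamma-x^3/3\big)+O(r^8),\\
N_2&:=\tanh V_2-V_2=-r^6\rho^3x^3/3+O(r^8),\\
\phi_+&=\tanh r+(V_3-r)\,\mathrm{sech}^2r-r^5x^2+O(r^7).
\end{aligned}$$

The first two network equations read

$$\frac d{dt}\binom{x}{\varepsilon y}=H\binom{x}{\varepsilon y}+r^{-2}(I+H)Q^{-1}\binom{N_1}{N_2}.$$

The first component of $r^{-2}Q^{-1}(N_1,N_2)^{\mathsf T}$ is $O(r^4)$. By the choice of $\rho$, the second is

$$\frac{\gamma^3B}{2\rho r^2}(N_2-\rho N_1)=-\varepsilon^2(Bxz+x^3)+O(r^6).$$

This gives the first two equations of (5). Next, $r\coth r\,\mathrm{sech}^2r=1-\frac23r^2+O(r^4)$, so

$$\dot V_3=-\tfrac23r^2(V_3-r)-r^5(x^2+hx)+O(r^7).$$

This gives the third equation.

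Finally, $r^5\Xi\tanh X=O(r^6\|\Xi\|)$, and the rescaling divides by at most a constant times $r^6$. All singularities at $r=0$ are therefore removable. ∎

### B. The homoclinic butterfly

From now on $t$ is the rescaled time. Let $\mathbf F$ be the vector field (5). Along an orbit, the cross product of two tangent vectors obeys

$$\dot\eta=(\operatorname{tr}D\mathbf F-D\mathbf F^{\mathsf T})\,\eta.\tag{7}$$

The butterfly in the next lemma and its separatrix value $A$ were studied in Ref. [11]. We give a derivation because we also need the asymmetric unfolding and the sign of $\eta_3$.

**Lemma 2.** *Let $\nu=1$ and $h=0$. For each sufficiently small $B>0$ there is a $\lambda>0$ for which the following hold.*

*(a) Equation (5) has a homoclinic loop $\Gamma$ on which $x>0$, $z>0$, and $y$ changes sign once. It returns to the origin along the $z$-axis. Its image under $(x,y)\mapsto(-x,-y)$ is a second loop.*

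*(b) The splittings of the two loops have an invertible Jacobian with respect to $(\lambda,h)$.*

*(c) Along $\Gamma$, the solution of (7) with $\eta(-\infty)=(1,-1,0)$ has $\eta_3<0$ at all times. Moreover, $\eta(+\infty)=A\,(1,-1,0)$ with $0<A<1$.*

*Proof.* At $\lambda=B=0$, the first two equations conserve $y^2/2-x^2/2+x^4/4$ and have the loop $x_0=\sqrt2\,\mathrm{sech}\,t$, $y_0=\dot x_0$. Let $z_0$ be the bounded solution of $\dot z_0=-z_0+x_0^2+hx_0$.

The splitting $\mathcal M(\lambda,B,h)$, measured by this energy, is smooth and vanishes at $\lambda=B=0$. There the Melnikov integrals are

$$\partial_\lambda\mathcal M=-\int y_0^2\,dt,\qquad \partial_B\mathcal M=-\int x_0y_0z_0\,dt=\tfrac12\int x_0^2\dot z_0\,dt=I_2+hI_1 .$$

By Plancherel's theorem,

$$I_j=\frac1{4\pi}\int\frac{\omega^2}{1+\omega^2}\,\widehat{x_0^2}(\omega)\,\widehat{x_0^j}(\omega)\,d\omega .$$

Both $I_j$ are positive, because $\mathrm{sech}$ and $\mathrm{sech}^2$ have positive Fourier transforms. The implicit function theorem gives a loop at $h=0$ and

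$$\lambda=BI_2\Big/\!\int y_0^2\,dt+O(B^2)>0.$$

At this point $\partial_\lambda\mathcal M\ne0$ and $\partial_h\mathcal M=BI_1+O(B^2)\neq0$. The other loop has splitting $\mathcal M(\lambda,B,-h)$, which proves (b).

The loops depend continuously on $B$ and are uniformly $O(e^{-|t|/2})$. We use an elementary consequence of Gronwall's inequality. Suppose that $e^{M_0t}$ is bounded for $t\ge0$, that $M_1(t)=O(e^{-|t|/2})$, and that $M_0\psi_0=0$. Then

$$\psi(t)=\psi_0+\int_{-\infty}^te^{M_0(t-t')}M_1(t')\psi(t')\,dt'$$

has a unique bounded solution. When the bounds are uniform, it depends continuously on parameters and tends uniformly to $\psi_0$ as $t\to-\infty$.

Regard the $(x,y)$ equations as linear, with decaying coefficient $Bz+x^2$. Apply this fact to $e^{-t}(x,y)$ and, in reversed time, to $e^{(1+\lambda)t}(x,y)$. Together with $e^tz=\int_{-\infty}^te^{t'}x^2dt'>0$, this gives

$$\begin{aligned}
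&e^{-t}(x,y)\to k_-(1,1)&&(t\to-\infty),\\
&e^{(1+\lambda)t}(x,y)\to k_+(1,-1-\lambda),\quad e^tz\to k_z&&(t\to+\infty),
\end{aligned}\tag{8}$$

uniformly for small $B$. As $B\to0$, we have $k_\pm\to2\sqrt2$ and $k_z\to2\pi$. These limits control the tails of the loop, and $C^1$-closeness to $(x_0,y_0)$ controls the rest. Since $\lambda>0$, the $z$-component dominates as $t\to+\infty$. This proves (a).

For (c), put $\eta_3=B\chi$. Equation (7) becomes

$$\begin{aligned}
\dot\eta_1&=-(1+\lambda)(\eta_1+\eta_2)+(Bz+3x^2)\eta_2-2Bx\chi,\\
\dot\eta_2&=-\eta_1-\eta_2,\\
\dot\chi&=x\eta_2-\lambda\chi .
\end{aligned}$$

The same fact gives a uniformly bounded solution, continuous in $B\ge0$. At $B=0$ it has $(\eta_1,\eta_2)=e^{-t}(\dot y_0,-y_0)/(2\sqrt2)$. Hence, uniformly in $t$ as $B\to0$,

$$e^{\lambda t}\chi=\int_{-\infty}^te^{\lambda t'}x\eta_2\,dt'\ \longrightarrow\ -\frac1{4\sqrt2}\Big(x_0^2e^{-t}+\int_{-\infty}^tx_0^2e^{-t'}dt'\Big).$$

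The integrand on the left is negative for $t\le t_0$, with $t_0$ independent of $B$. The right side is negative and bounded away from zero for $t\ge t_0$. Thus $\chi<0$ everywhere. Also $k_\chi:=\lim_{t\to+\infty}e^{\lambda t}\chi$ tends to $-\pi/(2\sqrt2)$ as $B\to0$.

For $B>0$, the limiting matrix of this system has eigenvalues $0,-\lambda,-2-\lambda$. So $\eta(+\infty)=A(1,-1,0)$ for some $A$.

The product $\eta\cdot\mathbf F$ is a constant multiple of $e^{-(1+\lambda)t}$ and is bounded, so it vanishes. Multiplying it by $e^{(1+\lambda)t}$ and using (8) gives

$$A(1+\lambda)(2+\lambda)k_+=-Bk_\chi k_z .$$

Therefore $A=\frac{\pi^2}8B\,(1+o(1))$. ∎

### C. The return map

Fix such a $B$, and take a small section $\Sigma$ across the positive $z$-axis near the origin. We use the standard asymptotics of the return map $T$ (Ref. [17], Sec. 13.8; Ref. [11], Sec. 2).

In any smooth finite-parameter family through the butterfly, $\Sigma$ has coordinates $(u,s)$ along the unstable and strong stable directions, with the stable manifold at $u=0$. For $\pm u>0$,

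$$\bar u=\mu_\pm\pm A_\pm|u|^{\hat\nu}+\cdots,\qquad \bar s=s_\pm+B_\pm|u|^{\hat\nu}+\cdots .\tag{9}$$

Here $\hat\nu$ is the ratio of the leading contraction rate to the expansion rate. The splittings $\mu_\pm$ are smooth in the parameters, and the other coefficients are continuous. Uniformly in the parameters, the remainders and their $s$-derivatives are $o(|u|^{\hat\nu})$, and their $u$-derivatives are $o(|u|^{\hat\nu-1})$. At the butterfly, $A_\pm$ equal the area multiplier $A$ of Lemma 2 (Ref. [11], Sec. 3.2). We assign the letter $L$ to $u<0$ and $R$ to $u>0$.

We now tie all parameters to $r$. Choose $\nu$ so that

$$Ar^{\nu-1}=\beta .$$

Because $A<1<\beta$, we have $\nu<1$, and $1-\nu$ is of order $1/|\log r|$.

By Lemma 2(b), Eq. (5) still has a butterfly at some point $(\lambda_*(\nu),0)$, where the Jacobian $\mathcal J=\partial(\mu_-,\mu_+)/\partial(\lambda,h)$ is invertible. For $\theta$ in a bounded interval, set

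$$\binom\lambda h=\binom{\lambda_*(\nu)}0+r\,\mathcal J^{-1}\binom{\theta}{\theta-1}.$$

Substitution into (6) gives $J=C+\theta D$, **which defines $C$ and $D$**. Take $\varrho=r^7$, so that $\|\Xi\|<r^2$ in Lemma 1. For the actual network we then have

$$(\mu_-,\mu_+)=r(\theta,\theta-1)+O(r^2),\qquad \hat\nu=\nu+O(r^2)<1,\qquad A_\pm r^{\hat\nu-1}\to\beta .$$

Put $u=r\xi$ and write $T=(F,G)$ in the coordinates $(\xi,s)$. As $r\to0$, Eq. (9) gives, uniformly for bounded $\xi\neq0$ and all permitted weights,

$$\begin{gathered}
F\to f(\xi):=\beta\xi+\theta-\mathbf 1_{\xi>0},\\
F_\xi=(\beta+o(1))|\xi|^{\hat\nu-1}\ge\beta-o(1),\qquad F_s,\ G_s,\ G_\xi/F_\xi\to0 .
\end{gathered}\tag{10}$$

In particular, $T$ preserves the cone $|ds|\le|d\xi|$ and stretches $d\xi$ inside it by at least $\beta-o(1)$.

### D. The template

**Lemma 3.** *For small $r$, two distinct periodic orbits of $T$ in a fixed bounded range of $\xi$, with itineraries $\tilde a,\tilde b$, have linking number $\pm c(\tilde a,\tilde b)$. The sign is the same for all pairs.*

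*Proof.* By (10), these orbits have stable leaves that cross $\Sigma$ in the $s$-direction. The Birman–Williams collapse along stable leaves [13] moves them, by an isotopy, onto a template with one branch line and two bands. The bands follow the two loops and are twisted like the plane field $\eta^\perp$ and its symmetric image. Both return with their orientation preserved, since $A>0$.

Such a template becomes the standard Lorenz template or its mirror image after band crossing changes and full twists. Each move changes linking numbers by a term bilinear in the letter counts. Hence

$$\mathrm{lk}=\pm c(\tilde a,\tilde b)+\tau_L\tilde a_L\tilde b_L+\tau_R\tilde a_R\tilde b_R+\tau(\tilde a_L\tilde b_R+\tilde a_R\tilde b_L).$$

Here $\tau$ is the linking number of the two core circles, and $\tau_L,\tau_R$ are their framings by the bands. The cores are the homoclinic loops with their corners at the origin rounded off. They lie in $x<0$ and $x>0$, so $\tau=0$. By symmetry, it remains to show that $\tau_R=0$.

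Use the linear eigencoordinates $x=u+s$, $y=u-(1+\lambda)s$, with strong stable vector $e_s=(1,-1-\lambda,0)$. Project along $\mathbf e=\delta e_s-e_z$, that is, by

$$(u,s,z)\mapsto(u,\ s+\delta z).$$

By Lemma 2(c), $\eta\cdot e_s>0$ near both ends of $\Gamma$, and $\eta_3<0$ throughout. Thus, for small $\delta>0$, we have $\eta\cdot\mathbf e>0$ along all of $\Gamma$. At the rounded corner the band is nearly parallel to the $(u,z)$-plane, which is also transverse to $\mathbf e$. The band therefore projects without folding, and $\tau_R$ is the writhe of the projected core.

For $\delta=0$, the projection of $\Gamma$ is a simple loop, because $y=\dot x$ changes sign once. Away from the origin it remains simple for small $\delta$. Near the origin, the outgoing arc has $u>0$ increasing and $s,z=O(u^2)$. The incoming arc has $s,z>0$ decreasing and $u=o(s)$, by (8). The two arcs therefore project injectively into disjoint sectors about the coordinate axes, and the corner can be rounded between them without a crossing. Hence $\tau_R=0$. ∎

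### E. The windows

In the coordinate $\zeta=\xi+\theta/(\beta-1)$, the limit map is

$$f(\zeta)=\beta\zeta-\mathbf 1_{\zeta>d},\qquad d=\theta/(\beta-1).$$

We use its periodic renormalization [12]. In this subsection only, we allow any $\beta$ with $1<\beta^q\le2$.

The first $k$ letters of $U^{(j)}$ contain $\lfloor(j+kp)/q\rfloor$ letters $R$. Summation by parts gives

$$\zeta_j=(1-\beta^{-1})\sum_{k\ge1}\lfloor(j+kp)/q\rfloor\,\beta^{-k},$$

so $\zeta_0<\dots<\zeta_{q-1}$. Suppose that $d$ lies in $\mathcal I=(\zeta_{q-p-1},\zeta_{q-p})$. Then $f(\zeta_j)=\zeta_{(j+p)\bmod q}$.

The endpoints of $\mathcal I$ map first to $\zeta_{q-1},\zeta_0$ and then to $\zeta_{p-1},\zeta_p$. They then remain neighbors on the same side of $d$ until they return at time $q$. Their words therefore have the form

$$U_L=LR\,U',\qquad U_R=RL\,U',$$

with a common, possibly empty, tail $U'$. It follows that $|\mathcal I|=(\beta-1)\beta^{q-2}/(\beta^q-1)$.

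Let $w$ be the increasing affine coordinate in which the endpoints of $\mathcal I$ are $\pm1/(\beta^q-1)$, and let $\kappa$ be the coordinate of $d$. The compositions of branches along $U_L$ and $U_R$ fix the respective endpoints. They define the map

$$g(w)=\begin{cases}\beta^qw+1,&w<\kappa,\\ \beta^qw-1,&w>\kappa.\end{cases}\tag{11}$$

For $\beta^q=3/2$, this value of $\kappa$ corresponds exactly to $\theta=\theta_p+\Delta\kappa$.

Let $\sigma$ be the substitution $L\mapsto U_L$, $R\mapsto U_R$. Part (b) below is an instance of the subtemplate structure of Ref. [14], which we verify directly.

**Lemma 4.** *(a) If a point and its $g$-image lie in $\mathcal I$, then its $f$-itinerary begins with $U_L$ for $w<\kappa$ and with $U_R$ for $w>\kappa$. Its first return to $\mathcal I$ is given by $f^q=g$.*

*(b) For all distinct words $a,b$, we have $c(\sigma a,\sigma b)=p(q-p)|a||b|-c(a,b)$.*

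*Proof.* (a) By monotonicity, the first image lies above $\zeta_{q-1}$ if $w<\kappa$, and below $\zeta_0$ if $w>\kappa$. This gives the first two letters. The increasing affine composition along $U'$ sends $(\zeta_{p-1},\zeta_p)$ onto $\mathcal I$ and sends the second image to $g(w)\in\mathcal I$. So the second image lies in $(\zeta_{p-1},\zeta_p)$, and it follows $U'$ through successive gaps.

(b) Both sides depend only on the words, so we may take $\beta^q=2$ and $\kappa=0$. Every word is then realized by $g$ inside $\mathcal I$.

The orbit $\sigma a$ has $(q-p)|a|$ points labeled $L$, and $\sigma b$ has $p|b|$ points labeled $R$. Call a point *outer* if it is the first image of a point of $\mathcal I$. By the proof of (a):

- outer points map into $(\zeta_{p-1},\zeta_p)$;
- all other $L$-points map above $\zeta_p$;
- all other $R$-points map below $\zeta_{p-1}$.

Thus each of the $p(q-p)|a||b|$ pairs contributes to $c(\sigma a,\sigma b)$, except possibly when both points are outer. Such a pair comes from a letter $R$ of $a$ and a letter $L$ of $b$. It fails to contribute exactly when the $g$-image of the latter exceeds that of the former. There are $c(b,a)=c(a,b)$ such pairs. ∎

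### F. Proof of the central theorem

Return to $\beta^q=3/2$. There are finitely many $p$ and finitely many words of length at most $P$, and $\mathcal K$ is compact. One sufficiently small $r$ therefore serves for all the steps below.

*The attractor.* Here $\mathcal I=(-2,2)$ in the coordinate $w$, and $g$ maps $[-1.5,1.5]$ into $[-1.3,1.3]$. By (10) and Lemma 4(a), $T^q$ is the first return map to the rectangle $\Pi=\Sigma\cap\{|w|\le1.5\}$, and it maps $\Pi$, less the cut $w=\kappa$, into its interior.

Write $T^q=(\tilde F,\tilde G)$. Then $\tilde F\to g$ uniformly, and in $C^1$ away from the cut. Moreover,

$$\tilde F_w\ge\tfrac32-o(1),\qquad \tilde F_s,\ \tilde G_s,\ \tilde G_w/\tilde F_w\to0 .$$

These estimates imply the Afraimovich–Bykov–Shilnikov conditions

$$\|1/\tilde F_w\|<1,\quad \|\tilde G_s\|<1,\quad \|\tilde G_w/\tilde F_w\|\,\|\tilde F_s\|<(1-\|1/\tilde F_w\|)(1-\|\tilde G_s\|).$$

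Under these conditions there is an invariant contracting foliation with an expansive quotient map [15; 11, Sec. 2].

Call the two one-sided images of the cut the *tips*, and the interval of leaves between them the *core interval*. The tips lie at $w=\frac32\kappa\pm1+o(1)$. Each branch moves points in the direction of the cut by at least $\frac14-o(1)$, so all leaves enter the core interval after boundedly many steps. The attracting set $\Lambda$ generated by $\Pi$ is transitive with dense UPOs, provided every subinterval eventually covers the core interval [16].

We check this by Williams's argument. Iterate a curve tangent to the cone, keeping the longer part whenever it is cut. Since $(3/2)^2>2$, its length would grow without bound unless two consecutive iterates were cut. Some piece therefore joins a tip to the cut.

For the right tip, the second $g$-image of this piece contains

$$\big(\tfrac32\kappa-1,\ \tfrac{27}8\kappa-\tfrac14\big)\quad\text{and}\quad\big(\tfrac94\kappa-\tfrac12,\ \tfrac32\kappa+1\big).$$

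These intervals end at the tips and overlap, because $|\kappa|\le\frac15<\frac29$. The overlap persists for small $r$. The left tip is symmetric. Thus $\Lambda$ is a Lorenz attractor.

*The common basin.* Let $\mathcal O$ be a ball about $X=(r,r,0)$ on which $|(x,y,z)|<r$. The saddle is $O(r^2)$ from the origin in these coordinates. An orbit from $\mathcal O$ either converges to the saddle, which belongs to $\Lambda$, or stays near it for a time at least $\frac23|\log r|$. Meanwhile its stable coordinates contract at a rate at least $\frac34$. It therefore leaves within $O(r^{3/2})=o(r)$ of a separatrix, and follows that separatrix into $\Pi$.

*Statement (i).* Label each UPO by its $T^q$-itinerary. Two periodic points with the same itinerary lie on one leaf by expansion, and coincide by contraction. Constant itineraries are impossible, because each branch displaces $w$ in a fixed direction.

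The only possible $g$-orbit with word $a$ consists of the values of $v$ on the shifts of $a$. For $|a|\le P$, these values are bounded away from $\mathcal K$. If $a$ is admissible, the orbit lies between the tips, is hyperbolic, and persists by $C^1$ convergence. Conversely, if $a$ occurs for arbitrarily small $r$, its points converge to those values, so $a$ is admissible.

*Statement (ii).* The UPO labeled $a$ has $T$-itinerary $\sigma a$. Apply Lemmas 3 and 4(b). The affine change from $(x,y,z)$ to $X$ affects at most the common sign.

*Statement (iii).* Summing the geometric series gives the following ranges.

| Word | Admissible exactly when |
|---|---|
| $LR$ | $-2/5<\kappa<2/5$ |
| $LRR$ | $2/19<\kappa<14/19$ |
| $LLR$ | $-14/19<\kappa<-2/19$ |
| $LLRR$ | $-2/13<\kappa<2/13$ |

Direct counting gives $c(LR,LRR)=c(LR,LLR)=1$ and $c(LR,LLRR)=2$. Every pair other than $(LR,LRR)$ and $(LR,LLR)$ has $|a||b|\ge8$. By (3) and (4), its linking number is at least $8m-2$.

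If $|\kappa|<2/19$, no word of length three occurs, and $(LR,LLRR)$ attains $8m-2$. If $|\kappa|>2/19$, one such word occurs, and its linking number with $LR$ is $6m-1<8m-2$. ∎

### G. The learning rule

Take the rank-one tensor $W_{ijk}=D_{ij}\omega_k$. Equation (1) becomes

$$J(Y)=C+\theta(Y)D,\qquad \theta(Y)=\omega\cdot\Phi(Y).\tag{12}$$

By Theorem 1, a training input receives a prescribed fingerprint whenever $\theta(Y)$ lies in a prescribed interval. Learning the linking matrix thus reduces to linear inequalities in $\omega$, with no need to integrate the network or extract UPOs.

The classical perceptron argument [18] applies. Suppose that $\|\Phi\|\le M$ and that some $\omega_*$ satisfies all the inequalities with slack $\delta$. Add $\delta\Phi(Y)/M^2$ to $\omega$ when $\theta(Y)$ is too small, and subtract it when $\theta(Y)$ is too large. Each update lowers $\|\omega-\omega_*\|^2$ by at least $\delta^2/M^2$. Starting from zero, at most $M^2\|\omega_*\|^2/\delta^2$ updates occur.

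### H. Sonar dataset

**Corollary 1.** *If two compact classes are strictly separated by a hyperplane, there is a three-neuron network with $J$ affine in the unlifted input whose attractor has $\ell=6$ on one class and $\ell=5$ on the other.*

*Proof.* Take $q=2$, $p=1$, and $P=4$. Let $\psi$ be an affine function that is negative on the first class and positive on the second. Put

$$\kappa(Y)=\tfrac2{19}+\delta\psi(Y),\qquad \theta(Y)=\theta_1+\Delta\kappa(Y).$$

For small $\delta>0$, the values of $\kappa$ on the two classes form a compact subset of $(0,\frac2{13})\setminus E_4$. Apply Theorem 1, absorbing the constant term of $\theta$ into $C$. ∎

The complete Sonar set of 208 patterns is linearly separable [19]. Three neurons can therefore distinguish all of it from the raw 60 features, with no padding. Among words of length at most four, every rock produces $LR,LLRR$, and every mine produces $LR,LRR,LLRR$. By (4), the linking matrices are

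$$\text{rock: }\begin{pmatrix}\cdot&6\\6&\cdot\end{pmatrix},\qquad \text{mine: }\begin{pmatrix}\cdot&5&6\\5&\cdot&10\\6&10&\cdot\end{pmatrix}.$$

This is a representation of the whole dataset, not an estimate of accuracy on unseen signals.

### I. Perceptual constancy

**Corollary 2.** *Let $\Omega_1,\dots,\Omega_K\subset\mathbb R^n$ be disjoint compact classes, let $P\ge4$, and let $q\ge2K$ be prime. There are a class-independent polynomial lift, a rank-one tensor, and a common ball of initial states with the following property. For every input in a neighborhood of $\Omega_\alpha$, the three-neuron network converges to a Lorenz attractor with*

$$\ell=8\alpha(q-\alpha)-2 .$$

*These values are distinct. The UPO words of length at most $P$ and their linking matrix depend only on $\alpha$. Both conclusions survive sufficiently small errors in all nine weights.*

*Proof.* Choose a closed interval $\mathcal K\subset(-\frac2{19},\frac2{19})\setminus E_P$ with nonempty interior. Admissibility of words of length at most $P$ is constant on $\mathcal K$.

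By the Stone–Weierstrass theorem, some polynomial $\theta(Y)$ maps each $\Omega_\alpha$, and hence a neighborhood of it, into the interior of $\theta_\alpha+\Delta\mathcal K$. Let $\Phi$ list all monomials up to the degree of this polynomial. Apply (12) and Theorem 1 with $p=\alpha$. Finally, $\alpha(q-\alpha)$ is strictly increasing for $\alpha\le q/2$. ∎

## V. Conclusion

The encoding proposed in Ref. [1] can be realized by the recurrent network for which it was intended. Three neurons are necessary, and they suffice for any number of classes. The label is not needed at recognition, and the linking matrix is given by Eq. (4).

The construction has limitations. It requires a small $r$ for which we give no numerical bound. The guaranteed weight tolerance is $r^7$, and the dynamics is slowed by a factor of order $r^{-2}$. For general classes, the geometric work of separating the inputs is done by the lift, whose degree may be large. Orbits with words longer than $P$ may appear or disappear within a class, although those present always obey Eq. (4). Whether the same fingerprints occur with wide tolerances and fast convergence remains open.

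## Declarations

**Data and code availability.** No experiments, simulations, or code were used. The only dataset property used is the published separability result [19].
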